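\documentclass[11pt]{amsart}
\usepackage{amssymb,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fS{\mathfrak{S}}
\newcommand\oM{\overline{M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Connectedness of Moduli Spaces of Stable Log Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the connectedness theorem of Kim and Pandharipande to log geometry: for any simple normal crossings divisor in $G/P$, the space of stable log maps with simple contact orders is connected in every genus. For a toric target, we prove that the space of genus $g$ stable log maps is connected if the contact orders include $g$ copies of a lattice basis. With only $g-1$ copies, it can have arbitrarily many connected components for every $g\geq2$.
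\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

All schemes in this paper are defined over $\CC$, and all log structures are fine and saturated.

Let $X=G/P$ be a rational homogeneous projective variety. In positive genus the Kontsevich space $\oM_{g,n}(X,\beta)$ usually has many irreducible components. Kim and Pandharipande \cite{KP} proved that it is nevertheless always connected. Here we take up the same question for the spaces of stable log maps of Abramovich, Chen, Gross and Siebert \cite{Ch,AC,GS}. We answer it for simple contact orders, and we find a sharp criterion for toric targets with other contact orders.

Let $X$ be a smooth projective variety and $D=D_1+\dots+D_k$ a simple normal crossings divisor. Discrete data $\Gamma$ consist of a genus $g$, a curve class $\beta$, and a contact order in $\NN^k$ for each marked point, where the $i$th entries add up to $D_i\cdot\beta$. Stable log maps with these data form a proper Deligne--Mumford stack $\cK_\Gamma(X,D)$, whose coarse space we denote by $K_\Gamma(X,D)$. We call a marking \emph{simple along $D_i$} if its contact order is the $i$th standard basis vector. We call $\Gamma$ \emph{simple} if each marking is simple along some $D_i$ or has contact order zero. These are the data of a curve meeting $D$ transversally.

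\begin{theorem}\label{thm:GP}
Let $D$ be any simple normal crossings divisor in $X=G/P$. If $\Gamma$ is simple, then $\cK_\Gamma(X,D)$ is connected.
\end{theorem}

The difficulty is that maps transverse to $D$ need not be dense. Whole irreducible components can consist of maps that send part of the curve into $D$. We control these components by the following result, in which $X$ is arbitrary and so are the contact orders along $D_2,\dots,D_k$.

\begin{theorem}\label{thm:fibers}
Suppose that $\cO_X(D_1)$ is globally generated, and that the markings with non-zero contact order along $D_1$ are simple along $D_1$. Let $d$ be their number, let $\Gamma'$ be obtained by omitting them, and put $D'=D-D_1$. Then the forgetful map
\[
\Phi:K_\Gamma(X,D)/\fS_d\longrightarrow K_{\Gamma'}(X,D')
\]
is surjective, and its fibers are rationally chain connected.
\end{theorem}

\begin{remark}\label{rmk:pi0}
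Suppose that $\Gamma$ is simple and that every $\cO_X(D_i)$ is globally generated. Let $\Sigma=\prod_i\fS_{D_i\cdot\beta}$ permute the simple markings, and let $n$ be the number of other markings. Applying Theorem \ref{thm:fibers} to each $D_i$ in turn shows that
\[
K_\Gamma(X,D)/\Sigma\longrightarrow\oM_{g,n}(X,\beta)
\]
is bijective on connected components.
\end{remark}

Next let $X$ be a smooth projective toric variety of dimension $r\geq1$, with cocharacter lattice $N$, and let $D$ be its toric boundary. Now $\Gamma$ amounts to a genus and a list of vectors $v_1,\dots,v_n\in N$ with sum zero. We omit $D$ from the notation. We say that $\Gamma$ \emph{contains $m$ copies of a basis} if $N$ has a basis each of whose elements occurs at least $m$ times in the list. The remaining $v_i$ are unrestricted.

\begin{theorem}\label{thm:toric}
If $\Gamma$ has genus $g\geq1$ and contains $g$ copies of a basis, then $\cK_\Gamma(X)$ is connected.
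\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $g\geq2$ and $r\geq6g-4$. For every $h$ there are discrete data $\Gamma$ of genus $g$, containing $g-1$ copies of a basis, such that $\cK_\Gamma(X)$ has at least $h$ connected components.
\end{theorem}

\begin{remark}
When the $v_i$ generate a proper sublattice $N_0$, a curve $C$ in the torus determines a homomorphism $H_1(\overline C,\ZZ)\to N/N_0$, which can distinguish components. In Theorem \ref{thm:sharp} the $v_i$ generate $N$, so this invariant is trivial. Taking $X=\PP^r$, we see that Theorem \ref{thm:GP} fails for general contact orders even when there is no such obstruction. We do not claim that the bound on $r$ is optimal.
\end{remark}

The earlier results that we know concern low genus or the closure of the locus of smooth curves. In genus zero, Ranganathan \cite{Ra} describes $\cK_\Gamma(X)$ for toric $X$; it is irreducible. Its cut-and-paste invariants are studied for $r=1$ and $r=2$ by Kannan \cite{Kan} and Rust \cite{Ru}. Gathmann \cite{Ga} treats rational curves in $\PP^r$ relative to a hyperplane. In genus one, Ranganathan, Santos-Parker and Wise \cite{RSW} describe the smoothable maps to a toric variety. For surfaces, the irreducibility of the locus of birational maps from smooth curves is the Severi problem, solved for $\PP^2$ by Harris \cite{Ha}. Lang and Tyomkin \cite{LT} use sublattices to exhibit reducible Severi varieties on toric surfaces. We are not aware of a previous connectedness theorem for the full space of stable log maps in arbitrary genus and dimension.

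Theorems \ref{thm:GP}, \ref{thm:fibers} and \ref{thm:toric} rest on one construction, given in Section \ref{sec:pencil}. It forms the pencil $\psi+\eps$, where $\psi$ is a logarithmic function on a nodal curve and $\eps$ is a logarithmic constant. The function $\psi$ is not required to extend to any smoothing of the curve. We apply the construction to simple contact orders in Section \ref{sec:simple} and to toric targets in Section \ref{sec:toric}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp} by a computation with periods.

\medskip
\noindent\textbf{Prerequisites:} We use the language of log structures and log curves as in \cite{GS}, together with two facts. First, stable log maps with fixed discrete data to a projective log smooth family form a Deligne--Mumford stack that is proper over the base \cite{AC,GS,ACMW}. Second, a family of prestable log maps has a stabilization, which lies over the stabilization of the underlying maps \cite[Appendix B]{AMW}. A marking of contact order zero can always be added or forgotten before stabilizing.

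\section{Pencils of log functions}\label{sec:pencil}

We write $\alpha:\cM\to\cO$ for the structure map of a log structure. Let $S$ be the standard log point and $t\in\cM_S$ its generator. A \emph{ramified base change} is pullback along $t\mapsto t^m$ for some $m\geq1$.

\subsection{Log functions and their sums}
A \emph{log function} on a log curve $C$ is a global section $\psi$ of $\cM_C^{gp}$. Suppose that the base is $S$. Generically on each component $C_v$ we can write $\psi=t^{a_v}\psi_v$, where $a_v\in\ZZ$ and $\psi_v$ is a rational function whose zeros and poles are special points. The \emph{order} of $\psi$ at a marking is that of $\psi_v$.

Near a node $xy=t^\ell$, with $x$ a coordinate on $C_v$ and $y$ a coordinate on $C_{v'}$, the function $\psi$ is a unit times $t^{a_v}x^w$. We call $w$ the \emph{slope}. The orders of $\psi_v$ and $\psi_{v'}$ at the node are $w$ and $-w$, and $a_{v'}=a_v+w\ell$.

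Two log functions $\psi$ and $\eps$ are \emph{comparable} if locally one of $\psi/\eps$ and $\eps/\psi$ lies in $\cM$. We then put
\begin{equation}\label{eq:sum}
\psi+\eps=
\begin{cases}
\eps\cdot\bigl(1+\alpha(\psi/\eps)\bigr)&\text{where }\psi/\eps\in\cM,\\
\psi\cdot\bigl(1+\alpha(\eps/\psi)\bigr)&\text{where }\eps/\psi\in\cM.
\end{cases}
\end{equation}
Where both lines apply, $\psi/\eps$ is a unit and they agree. The second factors cut out a closed subscheme $Z$, and $\psi+\eps$ is a log function away from $Z$. If $Z$ is \'etale over the base and avoids the special points, we may add it to the markings. Then $\psi+\eps$ is a log function on the whole curve, of order one along $Z$.

\subsection{The construction}
Let $C$ be a log curve over $S$, and let $Q$ and $Q'$ be disjoint sets of markings. Let $\psi$ be a log function of order $1$ on $Q$, order $-1$ on $Q'$, and order $0$ at the other markings. Choose a positive common multiple $W$ of the non-zero slopes. After a ramified base change, $W$ divides every $a_v$. Choose an integer $J$ with $WJ>|a_v|$ for all $v$.

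Consider the smooth toric surface with torus coordinates $(t,\delta)$ whose maximal cones are spanned by $(1,j)$ and $(1,j+1)$ for $-J\leq j<J$. Let $B$ be its divisor $t=0$, with the restricted log structure. It is a log scheme over $S$, and its underlying scheme is a chain
\[
B=E_{-J}\cup\dots\cup E_J
\]
of rational curves. The open torus orbit $E_j^\circ\subset E_j$ has coordinate $\delta t^{-j}$. On $B$, the log function $\delta$ is comparable with every power of $t$. We set $\eps=\delta^W$.

Let $C'$ be the log blow-up of $C\times_SB$ along the fractional ideal $(\psi,\eps)$. Tropically, this subdivides the dual graph where $\psi$ reaches the level of $\eps$. Such subdivisions are also used in \cite{MW,RSW}.

\begin{proposition}\label{prop:pencil}
The family $C'\to B$ is a log curve. After removing finitely many smooth points from $B$, the following hold.
\begin{enumerate}
\item The subscheme $Z\subset C'$ defined by \eqref{eq:sum} is finite \'etale over $B$ and avoids the special points.
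\item The log function $\psi+\eps$ has order $1$ on $Z$, order $-1$ on $Q'$, and order $0$ at all other markings, including $Q$.
\item For $b\in E_J^\circ$, the curve $C'_b$ marked by $Z$ in place of $Q$ is isomorphic to $C'_b$ marked by $Q$. The isomorphism identifies $\psi+\eps$ with $\psi$, and commutes with the projections to the curve $C$ with $Q$ unmarked.
\end{enumerate}
\end{proposition}

\begin{proof}
Near a smooth point or marking of order zero, and near a node of slope zero, $\psi$ is a unit times a power of $t$. There it is already comparable with $\eps$.

At any other node we can choose \'etale coordinates in which $xy=t^\ell$ and $\psi=t^{a_v}x^w$ with $w>0$. Put $\rho=(\delta t^{-a_v/W})^{W/w}$. Then
\[
\psi/\eps=(x/\rho)^w,\qquad t^\ell/\rho=(t^{a_{v'}/W}/\delta)^{W/w}.
\]
In particular $\rho$ is comparable with both $1$ and $t^\ell$. If $\rho^{-1}$ or $\rho/t^\ell$ lies in $\cM_B$, then $\psi$ and $\eps$ are comparable and nothing changes. Otherwise $\rho$ and $t^\ell/\rho$ lie in $\cM_B$, and the blow-up inserts a $\PP^1$ with coordinate $z=x/\rho$. Its two nodes have equations
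\[
x\cdot z^{-1}=\rho,\qquad z\cdot y=t^\ell/\rho.
\]
At a point of $Q$ the same description holds with $w=1$, and with the marking $z=0$ in place of the second node. At a point of $Q'$ it holds for $\psi^{-1}$ and $\eps^{-1}$. Thus $C'$ is a log curve.

To prove (1), we examine each component of a fiber $C'_b$. If $\psi/\eps$ is not generically a unit on the component, then the term $\alpha(\psi/\eps)$ or $\alpha(\eps/\psi)$ in \eqref{eq:sum} vanishes on it, so it misses $Z$. On an inserted component, $Z$ is given by
\begin{equation}\label{eq:polygon}
z^w+1=0.
\end{equation}
The remaining case is an original component $C_v$, with $b\in E_j^\circ$ and $a_v=Wj$. There $Z$ is given by $\psi_v=-(\delta t^{-j})^W$. For all but finitely many $b$ this is a reduced, possibly empty, divisor that avoids the special points. This proves (1). Part (2) follows from \eqref{eq:sum}, using the first line on $Q$ and the second on $Q'$.

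Finally let $b\in E_J^\circ$. By the choice of $J$, the only inserted components lie over $Q$, and $\psi+\eps=\psi$ away from them. Each contains a point $z=0$ of $Q$ and a point $z=-1$ of $Z$. Consider the translation $z\mapsto z+1$. At the node it is given on log structures by
\[
z^{-1}\longmapsto z^{-1}(1+z^{-1})^{-1},\qquad x\longmapsto x(1+z^{-1}),
\]
so it extends by the identity on the original components. It pulls $\psi=\eps z$ back to $\psi+\eps$, which gives (3).
\end{proof}

From now on $B$ denotes the open subset in the proposition. It is still connected, as it contains all the nodes.

\section{Simple contact orders}\label{sec:simple}

In this section we prove Theorems \ref{thm:fibers} and \ref{thm:GP}. Let $L=\cO_X(D_1)$, and let $s$ be a section of $L$ defining $D_1$.

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Fix $\eta\in K_{\Gamma'}(X,D')$ and a general section $s'$ of $L$. There is an open neighborhood $U$ of $0\in\mathbb{A}^1$ over which the divisors
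\[
\{s+cs'=0\}+D',\qquad c\in U,
\]
have relative simple normal crossings. Let $K_U\to U$ be the coarse space of stable log maps to this family with data $\Gamma$, modulo $\fS_d$. It is proper over $U$, and its fiber over $0$ is the source of $\Phi$.

By Bertini's theorem, for general $c$ the section $s+cs'$ has $d$ simple zeros on the curve underlying $\eta$, none of them special. Marking these zeros gives a point $\eta_c\in K_U$. Put
\[
\eta_0=\lim_{c\to0}\eta_c.
\]
The forgetful map is defined on all of $K_U$, so $\Phi(\eta_0)=\eta$. Hence $\Phi$ is surjective.

Now let $\xi\in\Phi^{-1}(\eta)$. We will join $\xi$ to $\eta_0$ by a chain of rational curves in the fiber, provided that $s'$ is general with respect to $\xi$. This suffices, because one choice of $s'$ works for any two given points.

Represent $\xi$ by a log map $f:C\to X$ over $S$, and let $Q$ be the set of markings that are simple along $D_1$. We may assume that the zeros $Q'$ of $f^*s'$ are simple and not special, and we add them to the markings. For a local generator $e$ of $L$, the log map provides a section $\sigma\in\cM_C$ with $\alpha(\sigma)=f^*(s/e)$. Since $Q'$ is marked, $\sigma'=f^*(s'/e)$ is also a section of $\cM_C$. The ratio
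\[
\psi=\sigma/\sigma'
\]
does not depend on $e$, and Proposition \ref{prop:pencil} applies to it.

Let $B_+$ be the complement in $B$ of the components $E_j$ with $j<0$. Then $\eps\in\cM_{B_+}$. The function $c=\alpha(\eps)$ is zero on $E_1\cup\dots\cup E_J$. On $E_0\cap B_+$ it is non-constant and vanishes at the node $b_0=E_0\cap E_1$. After shrinking $E_0^\circ$ we have a morphism $c:B_+\to U$. On $C'|_{B_+}$, with $Z$ marked, define
\[
\sigma_\eps=(\psi+\eps)\,\sigma'.
\]
By \eqref{eq:sum} this equals either $\eps\sigma'(1+\alpha(\psi/\eps))$ or $\sigma(1+\alpha(\eps/\psi))$. In both cases it lies in $\cM_{C'}$, and
\[
\alpha(\sigma_\eps)=f^*\bigl((s+cs')/e\bigr).
\]
The sections $\sigma_\eps$ transform like $\sigma$ when $e$ changes. Together with the pullback of the log map to $(X,D')$, they therefore define a family of log maps to our family of pairs over $U$. The points of $Z$ are simple along the moving divisor, and those of $Q\cup Q'$ have contact order zero. Forgetting $Q\cup Q'$ and stabilizing, we obtain a morphism
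\[
F:B_+\longrightarrow K_U.
\]
Its composite with the forgetful map has the constant value $\eta$.

By Proposition \ref{prop:pencil}(3), we have $F(E_J^\circ)=\{\xi\}$. For general $b\in E_0$, the underlying map is transverse to $\{s+c(b)s'=0\}$. Its log structure along this divisor is then determined by the markings, so $F(b)=\eta_{c(b)}$. As $K_U$ is separated, $F(b_0)=\eta_0$. The closures of $F(E_1),\dots,F(E_J)$ form the required chain.
\end{proof}

For Theorem \ref{thm:GP} we must also keep track of the labels. Call a stable map a \emph{comb} if it has exactly one non-contracted component, this component is a $\PP^1$, and each connected component of the rest of the curve meets it once. Every marking of a comb lies over a well-defined point of the $\PP^1$.

\begin{lemma}\label{l:swap}
In the setting of Theorem \ref{thm:fibers}, suppose that the map underlying $\xi\in K_\Gamma(X,D)$ is a comb whose image is not contained in $D_1$. If two markings that are simple along $D_1$ lie over the same point, then their transposition preserves the connected component of $\xi$.
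\end{lemma}

\begin{proof}
Take the preimage in $K_\Gamma(X,D)$ of the chain just constructed. Since we are dividing by a finite group, the connected component of this preimage through $\xi$ surjects onto the chain. It therefore contains a labeling $\xi_0$ of $F(b_0)$. Along this component the map $\PP^1\to X$ is constant up to isomorphism, and the markings simple along $D_1$ lie over the finite preimage of $D_1$. So in $\xi_0$ our two markings still lie over a common point $p$.

Let $w$ be the order of vanishing of $f^*s$ at $p$. On the non-contracted component we have $a_v=0$, and $\psi$ has slope or order $w$ at $p$. Hence $C'_{b_0}$ has an inserted component $R$ at $p$, carrying the $w$ points \eqref{eq:polygon}. The integers $w$ for the various zeros of $f^*s$ add up to $d$, so these are all the points of $Z$ over $p$.

Let $z_1,\dots,z_w\in\CC^*$ be distinct, with product $(-1)^w$. The function
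\[
\frac{(z-z_1)\cdots(z-z_w)}{z^w+1}
\]
equals $1$ at $z=0$ and $z=\infty$, so it extends by $1$ outside $R$. Multiply $\sigma_\eps$ by this function and move the markings to $z_1,\dots,z_w$. Since $\alpha(\sigma_\eps)$ vanishes on $R$, the result is again a log map with data $\Gamma$. The tuples $(z_1,\dots,z_w)$ form an irreducible $\fS_w$-invariant variety. Thus $\xi_0$ is connected to each of its translates under $\fS_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Effective divisors on $G/P$ are base point free. By Remark \ref{rmk:pi0} and \cite{KP}, the group $\Sigma$ acts transitively on the connected components of $K=K_\Gamma(X,D)$. It is enough to show that $\Sigma$ preserves one of them.

We may assume that $\beta$ is effective and non-zero. It is then the class of a map $\PP^1\to X$, because a tree of Schubert curves can be smoothed \cite{FP}. By adding the markings of contact order zero, and a contracted curve of genus $g$ if $g>0$, we obtain a comb $f$.

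Take $G$ semisimple and simply connected. By Kleiman's theorem there is a dense open set $G^\circ$ of elements $\gamma$ such that $\gamma f$ meets $D$ transversally, away from the singular locus of $D$ and from the special points of the curve. Labelings of the intersection points form a $\Sigma$-torsor over $G^\circ$ which maps to $K$. Fix a connected component $\widetilde G$ of the torsor. Let $K^\circ$ be the connected component of $K$ that it maps to, and let $H\subset\Sigma$ be the stabilizer of $K^\circ$.

Fix $i$ with $D_i\cdot\beta>0$. The hypersurface
\[
\{(\gamma,p)\in G\times\PP^1:\gamma f(p)\in D_i\}
\]
is irreducible, since its fibers over $\PP^1$ are translates of the preimage of $D_i$ in $G$. Consequently $\pi_1(G^\circ)$ acts transitively on the markings along $D_i$. Moreover, the set of $\gamma$ with $\gamma f(\PP^1)\subset D_i$ has codimension at least two.

As $G$ is simply connected, $\pi_1(G^\circ)$ is generated by meridians around general points $\gamma_0$ of the divisors in $G\smallsetminus G^\circ$. Fix such a meridian, and follow the corresponding branch of $\widetilde G$ towards $\gamma_0$. By properness it has a limit in $K^\circ$. The limit is a comb over $\gamma_0f$, so it is not contained in $D_i$. Two markings along $D_i$ in the same cycle of the meridian have the same limit in $\PP^1$. By Lemma \ref{l:swap}, applied to $D_i$, their transposition belongs to $H$.

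By transitivity, these transpositions are the edges of a connected graph on the markings along $D_i$. They therefore generate $\fS_{D_i\cdot\beta}$. This holds for every $i$, so $H=\Sigma$.
\end{proof}

\section{Toric targets}\label{sec:toric}

We now prove Theorem \ref{thm:toric}. Identify $N$ with $\ZZ^r$ by the given basis $e_1,\dots,e_r$. For each $j$ choose a set $Q_j$ of exactly $g$ markings with contact order $e_j$, and let $P$ be the set of the remaining markings. It is non-empty, because the contact orders add up to zero. Put
\[
\overline K=K_\Gamma(X)/(\fS_g)^r.
\]
Forgetting the map and the $Q_j$ gives a proper morphism of log stacks
\[
\pi:\cK_\Gamma(X)\longrightarrow\overline{\cM}_{g,P}.
\]

\subsection{Stable log maps from log functions}
We use the description of toric varieties in terms of the logarithmic torus, as in \cite{RW}. A log map $C\to X$ is a tuple $\varphi=(\varphi_1,\dots,\varphi_r)$ of log functions with the following property: locally on $C$ there is a cone $\tau$ of the fan such that $\varphi^m\in\cM_C$ for all lattice points $m\in\tau^\vee$. Its contact orders are the orders of $\varphi$.

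An arbitrary tuple $\varphi$ on a log curve over $S$ defines a piecewise linear map from the dual graph to $N_\RR$. After a ramified base change, we can subdivide the graph so that every edge and leg maps into a cone. This produces a log map to $X$. If its contact orders are those of $\Gamma$, its stabilization is a point $[C,\varphi]\in\overline K$ that does not depend on the choices.

\begin{lemma}\label{l:family}
Let $(C,\varphi)$ be a family of such tuples over a connected log scheme $T$ of finite type. Then the points $[C_b,\varphi_b]$, for all log morphisms $b:S\to T$, lie in one connected component of $\overline K$.
\end{lemma}

\begin{proof}
We show that the component depends only on the underlying point of $b$, and is locally constant on $T$. This can be checked \'etale locally. So we may assume that $T$ has a chart with cone $\tau$, and that the dual graphs and their maps to $N_\RR$ come from a single family over $\tau$.

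Subdivide $\tau$ so that the combinatorial type of the preimage of the fan is constant on the interior of each cone. Then pass to a sublattice on which the new edge lengths are integral. These operations define a log modification of $T$ followed by a root stack, say $T'\to T$. This morphism is proper and surjective. Its fibers are connected, by Zariski's Main Theorem for the toric morphism from which it is pulled back.

Over $T'$ the subdivided curves form a log curve with a log map to $X$, so we have a morphism $T'\to\overline K$. Every $b$ lifts to $T'$ after a ramified base change. The connected component of the image is a locally constant function on $T'$, and it descends to a locally constant function on $T$.
\end{proof}

\begin{proposition}\label{prop:samepoint}
If $\xi,\xi':S\to\cK_\Gamma(X)$ are log morphisms with $\pi\xi\simeq\pi\xi'$, then their images lie in the same connected component of $\overline K$.
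\end{proposition}

\begin{proof}
We first place the two maps on a common curve. Add auxiliary markings of contact order zero to make both source curves stable. The stack $\overline{\cM}_{g,P}$ is log smooth, and so are the forgetful maps between moduli stacks of stable curves. Hence $\pi\xi$ lifts to $\CC[[t]]$ with its standard log structure, and the two source curves lift compatibly. They become two models of one smooth $P$-pointed curve over $\CC((t))$.

Move the sections outside $P$, keeping their reductions fixed, so that all of them are distinct on the generic fiber. After a ramified base change, take the stable model of the generic fiber with all these markings. It dominates both models. Let $C$ be its special fiber, with the auxiliary markings forgotten.

Pulling back $\xi$ and $\xi'$ gives tuples $\varphi$ and $\varphi'$ on $C$. Write $Q_j$ and $Q'_j$ for the chosen markings of $\xi$ and $\xi'$. The functions $\varphi_j$ and $\varphi'_j$ have the same orders on $P$. Outside $P$, they have order one on $Q_j$ and on $Q'_j$ respectively, and order zero elsewhere.

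We replace $\varphi_j$ by $\varphi'_j$ one coordinate at a time. Apply Proposition \ref{prop:pencil} to $\psi=\varphi_j/\varphi'_j$, remove from $E_0^\circ$ the points where $\eps=-1$, and put
\[
\varphi_{j,\eps}=\varphi'_j\,\frac{\psi+\eps}{1+\eps}
=\varphi_j\,\frac{\psi^{-1}+\eps^{-1}}{1+\eps^{-1}}.
\]
This log function has the prescribed orders on $P$, order one on $Z$, and order zero elsewhere. Use it as the $j$th coordinate, keep the other coordinates fixed, and forget the markings outside $P$ at which all coordinates have order zero. We obtain a family over $B$ with data $\Gamma$, up to the labeling of $Z$.

By Proposition \ref{prop:pencil}(3), over $E_J^\circ$ this family gives the tuple with $j$th coordinate $\varphi_j$. Apply the same statement to $\psi^{-1}$ and $\eps^{-1}$, using the second expression for $\varphi_{j,\eps}$. It shows that over $E_{-J}^\circ$ we get the tuple with $j$th coordinate $\varphi'_j$. The proof of Lemma \ref{l:family} is \'etale local, so it applies with $Z$ unlabeled. The two tuples therefore lie in the same connected component of $\overline K$. After $r$ steps we have passed from $\xi$ to $\xi'$.
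\end{proof}

\subsection{Varying the curve}
The hypothesis on the number of copies is used only in the next lemma.

\begin{lemma}\label{l:dominant}
The image of $\pi$ contains every smooth pointed curve.
\end{lemma}

\begin{proof}
Let $(C_0,P)$ be smooth, and write $v_p=\sum_jv_{p,j}e_j$ for $p\in P$. The divisor $A_j=-\sum_{p\in P}v_{p,j}\,p$ has degree $g$. By Riemann--Roch it is linearly equivalent to an effective divisor, and we place the markings $Q_j$ at the points of this divisor. Wherever several markings coincide, attach a $\PP^1$ and put them at distinct points of it. Give the resulting curve $C$ the structure of a log curve over $S$.

Since the dual graph is a tree, there is a section of $\overline{\cM}{}_C^{gp}$ with order $v_{i,j}$ at the $i$th marking whose outgoing slopes add up to zero on every component. The line bundle of its lifts to $\cM_C^{gp}$ has degree zero on each attached $\PP^1$. It is trivial on $C_0$ by the choice of $Q_j$. It is therefore trivial on $C$, and the section lifts to a log function $\varphi_j$. The tuple $(\varphi_j)$ gives a stable log map over $(C_0,P)$.
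\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
We first show that $\overline K$ is connected, using combinatorial flattening as in \cite{AK,FK}. Let $U\to\overline{\cM}_{g,P}$ be a connected \'etale neighborhood with a smooth toric chart, whose cone we call $\tau$. The cones dual to the characteristic monoids of $\cK_\Gamma(X)$ over $U$ have finitely many images in $\tau$. Subdivide $\tau$ so that each image is a union of cones. Let $U'\to U$ be the resulting log modification, and let $\cK'$ be the fine and saturated pullback of $\cK_\Gamma(X)$ to $U'$. Then $U'$ is irreducible, $\cK'\to U'$ is proper, and $\cK'$ surjects onto the part of $\cK_\Gamma(X)$ over $U$.

Suppose that $y\in\cK'$ lies over $u\in U'$. We claim that every log morphism $S\to U'$ with image $u$ lifts to one with image $y$, after a ramified base change. By construction the cone of $y$ maps onto the cone of $u$, and hence its relative interior maps onto the relative interior. This gives the lift on characteristic monoids. It also shows that $\overline{\cM}{}^{gp}_u\to\overline{\cM}{}^{gp}_y$ is injective. The part of the morphism with values in $\CC^*$ then extends as well, because $\CC^*$ is divisible.

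By this claim and Proposition \ref{prop:samepoint}, each fiber of $\cK'\to U'$ maps into a single connected component of $\overline K$. The connected components of $\overline K$ thus determine pairwise disjoint closed subsets of $U'$. Their union is dense by Lemma \ref{l:dominant}, so it is all of $U'$. Hence exactly one component occurs over $U$. As $\overline{\cM}_{g,P}$ is connected, so is $\overline K$.

It follows that $(\fS_g)^r$ acts transitively on the connected components of $K_\Gamma(X)$. Consider the maps consisting of a $\PP^1$ that meets the torus and carries all the markings, together with a fixed contracted curve of genus $g$ attached at another point. They are parameterized by a torus torsor over $M_{0,n+1}$. They therefore form a non-empty connected subset that is invariant under $(\fS_g)^r$. Hence $K_\Gamma(X)$ is connected.
\end{proof}

\section{Disconnected spaces of stable log maps}\label{sec:sharp}

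In this section $g\geq2$ and $N=\ZZ^r$, and we prove Theorem \ref{thm:sharp}. For contact orders $v_i=\sum_jv_{i,j}e_j$, let
\[
R_\Gamma=\Bigl\{(C,p_1,\dots,p_n)\in M_{g,n}:\ \sum_iv_{i,j}\,p_i\text{ is principal for all }j\Bigr\}.
\]

\begin{lemma}\label{l:isolated}
The number of connected components of $\cK_\Gamma(X)$ is at least the number of isolated points of $R_\Gamma$.
\end{lemma}

\begin{proof}
It suffices to show that the image of $K_\Gamma(X)\to\oM_{g,n}$ meets $M_{g,n}$ exactly in $R_\Gamma$. The fiber over an isolated point is then non-empty, open and closed.

A point of $R_\Gamma$ gives $r$ rational functions, and hence a log map to $X$. Conversely, suppose that the source of a stable log map $\varphi$ has smooth stabilization $C_0$. The source is the union of $C_0$ and rational trees, each containing at most one marking. On every component, the orders of the rational function induced by $\varphi_j$ add up to zero. The function induced on $C_0$ therefore has divisor $\sum_iv_{i,j}\,p_i$.
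\end{proof}

To produce isolated points, we work with the real coordinates of Abel--Jacobi integrals with respect to the period lattice. This is the Betti map technique, for which see \cite{ACZ}, and \cite{GK} in the setting of pointed curves.

Fix a smooth pointed curve $(C_0,p_0)$ of genus $g$, not hyperelliptic if $g\geq3$. Let $V\subset\CC^{3g-2}$ be the base of its universal deformation. Choose a symplectic basis of homology, and let $\omega_s$ be the vector of normalized holomorphic differentials and $\Omega(s)$ the period matrix at $s\in V$. After shrinking $V$, we identify an open subset of the universal curve, disjoint from $p_0$, with $V\times\Delta$ for a disc $\Delta$. On it we fix a branch of the Abel--Jacobi integral and write
\[
u(s,z)=\int_{p_0}^z\omega_s=x(s,z)+\Omega(s)\,y(s,z),\qquad x,y\in\RR^g.
\]
The form $\nabla u=du-(d\Omega)\,y$ is a $\CC^g$-valued $(1,0)$-form. Write $u'(z)$ for $\partial u/\partial z$ at $s=0$. The vectors $u'(z)$ are non-zero, and they span $\CC^g$ as $z$ ranges over any non-empty open subset of $\Delta$.

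On $V\times\Delta^k$, let $u_i$ be the function $u(s,z_i)$.

\begin{lemma}\label{l:injective}
If $k\geq3g-2$, there are distinct $z_1,\dots,z_k\in\Delta$ such that $(\nabla u_1,\dots,\nabla u_k)$ is injective on the tangent space of $V\times\Delta^k$ at $(0,z_1,\dots,z_k)$.
\end{lemma}

\begin{proof}
For $\zeta\in T_0V$, put
\[
\Xi_\zeta(z)=\partial_\zeta u(0,z)-(\partial_\zeta\Omega)\,y(0,z).
\]
We claim that if $\Xi_\zeta(z)\wedge u'(z)=0$ for all $z$, then $\zeta=0$. Let $Y=\im\Omega(0)$, so that $y=Y^{-1}\im u$ at $s=0$. Applying $\partial/\partial\bar z$ gives
\[
\bigl((\partial_\zeta\Omega)\,Y^{-1}\,\overline{u'(z')}\bigr)\wedge u'(z)=0
\]
for $z'=z$. The left side is holomorphic in $z$ and antiholomorphic in $z'$, so it vanishes for all $z$ and $z'$. Since the $u'(z)$ span $\CC^g$ and $g\geq2$, we get $\partial_\zeta\Omega=0$.

The infinitesimal Torelli theorem holds for $C_0$, so $\zeta$ moves only the point $p_0$. Modulo $u'(z)$, the vector $\Xi_\zeta(z)$ is then the constant $-\omega_0(\zeta)$, where we regard $\zeta$ as a tangent vector at $p_0$. This constant is proportional to every $u'(z)$, so it is zero. The canonical system has no base points, and the claim follows.

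For each $z$, the condition $\Xi_\zeta(z)\wedge u'(z)=0$ defines a linear subspace of $T_0V$. By the claim and continuity, we can choose $3g-2$ distinct points whose subspaces intersect in zero. Choose the other points to be distinct but otherwise arbitrary. The value of $\nabla u_i$ on a tangent vector $(\zeta,\zeta_1,\dots,\zeta_k)$ is $\Xi_\zeta(z_i)+\zeta_iu'(z_i)$. If all these values vanish, then $\zeta=0$, and then all $\zeta_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $k=r-(3g-2)$, so that $k\geq3g-2$ and $V\times\Delta^k$ has dimension $r$. Choose $z_1,\dots,z_k$ as in Lemma \ref{l:injective}. For $q=(q_1,\dots,q_{g-1})\in\Delta^{g-1}$, set
\[
A(s,q)=\sum_lu(s,q_l),\qquad \lambda_q=\det\bigl(\,\cdot\,,u'(q_1),\dots,u'(q_{g-1})\bigr).
\]
The covectors $\lambda_q$ span $(\CC^g)^*$ as $q$ ranges over any dense subset. By Lemma \ref{l:injective}, we can choose indices $i(1),\dots,i(r)$ and tuples $\bar q^{\,1},\dots,\bar q^{\,r}$ such that the covectors
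\begin{equation}\label{eq:basis}
\lambda_{\bar q^{\,j}}\circ\nabla u_{i(j)},\qquad 1\leq j\leq r,
\end{equation}
form a basis of the cotangent space at $(0,z_1,\dots,z_k)$. We can also arrange that the points $z_i$ and $\bar q^{\,j}_l$ are all distinct.

Now choose $h$ very general points
\[
w^\nu=(0,z^\nu_1,\dots,z^\nu_k),\qquad 1\leq\nu\leq h,
\]
close enough to $(0,z_1,\dots,z_k)$ that both properties persist. They define pairwise non-isomorphic $(k+1)$-pointed curves. A non-trivial real linear combination of the coordinates of $x(0,z)$ and $y(0,z)$ is the real part of a non-constant holomorphic function, so it is not constant. By Kronecker's theorem, for each $i$ the multiples of
\[
\bigl((x,y)(0,z_i^\nu)\bigr)_{\nu}\in(\RR^{2g}/\ZZ^{2g})^h
\]
are therefore dense.

Fix $\kappa>0$. By compactness there is an integer $b$ such that any $b+1$ consecutive multiples of each of these points are $\kappa$-dense. Write $A(0,\bar q^{\,j})=\bar x_j+\Omega(0)\bar y_j$ with $\bar x_j,\bar y_j$ real. For every positive integer $T$, we can then find integers $a_j\in[T,T+b]$ and vectors $m_j^\nu,n_j^\nu\in\ZZ^g$ such that
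\begin{equation}\label{eq:close}
\bigl|\,a_j\,(x,y)(0,z^\nu_{i(j)})-(m_j^\nu,n_j^\nu)-(\bar x_j,\bar y_j)\,\bigr|<\kappa
\end{equation}
for all $j$ and $\nu$. Note that $a_j$ does not depend on $\nu$.

Define $\Gamma$ to have markings $p_0,\dots,p_k$ and $q^j_l$, for $1\leq j\leq r$ and $1\leq l\leq g-1$, where the $j$th coordinate has divisor
\begin{equation}\label{eq:divisor}
q^j_1+\dots+q^j_{g-1}-a_j\,p_{i(j)}+(a_j-g+1)\,p_0.
\end{equation}
The marking $q^j_l$ has contact order $e_j$, so $\Gamma$ contains $g-1$ copies of a basis.

Fix $\nu$. Introduce rescaled coordinates $\theta\in\CC^r$ by writing a point $w=(s,z_1,\dots,z_k)$ as $w^\nu+\theta/T$, and put
\[
F_j(\theta,q^j)=A(s,q^j)-a_ju_{i(j)}(w)+m_j^\nu+\Omega(s)\,n_j^\nu.
\]
Suppose that $F=(F_1,\dots,F_r)$ has a zero at which the markings are distinct. By Abel's theorem and the discreteness of the period lattice, the equations $F=0$ define $R_\Gamma$ near this zero.

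The holomorphic function
\[
u_i(w)-x(0,z_i^\nu)-\Omega(s)\,y(0,z_i^\nu)
\]
vanishes at $w^\nu$, and its differential there is $\nabla u_i$. Also $a_j/T\to1$ as $T\to\infty$. Together with \eqref{eq:close}, this shows that on a fixed small polydisc around $(0,\bar q^{\,1},\dots,\bar q^{\,r})$ we have
\[
F_j=F_j^\infty+O(\kappa)+o(1)\qquad\text{as }T\to\infty,
\]
where
\[
F_j^\infty(\theta,q^j)=A(0,q^j)-A(0,\bar q^{\,j})-\nabla u_{i(j)}|_{w^\nu}(\theta).
\]

The system $F^\infty=0$ has $rg$ equations in $r+r(g-1)=rg$ unknowns, and the center of the polydisc is a solution. Its Jacobian there is invertible. Indeed, applying $\lambda_{\bar q^{\,j}}$ to the $j$th linearized equation and using \eqref{eq:basis} shows that a vector in the kernel has $\theta=0$. Its remaining coordinates vanish because $u'(\bar q^{\,j}_1),\dots,u'(\bar q^{\,j}_{g-1})$ are linearly independent.

A non-degenerate zero of a holomorphic map persists under uniformly small holomorphic perturbations. So if we take first $\kappa$ small and then $T$ large, $F$ has an isolated zero near the center, for each $\nu$. The markings at this zero are distinct, so it gives an isolated point of $R_\Gamma$. Its image in $M_{g,k+1}$ is close to that of $w^\nu$, and hence the $h$ points obtained are distinct. Lemma \ref{l:isolated} completes the proof.
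\end{proof}

\end{document}
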